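# Short Macaulay representations for colored complexes, and NP-completeness of the flag f-vector problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a type $a=(a_1,\dots,a_n)$ of positive integers, and take infinitely many variables of each of $n$ colors. An *$a$-colored multicomplex* is a finite nonempty set of monomials of multidegree at most $a$ that is closed under division. If all its monomials are squarefree, it is an *$a$-colored complex*. Its *fine $f$-vector* $(f_b)_{0\le b\le a}$ counts its monomials of each multidegree.

We treat complexes and multicomplexes in parallel, and call an array *realizable* if it is a fine $f$-vector in the case considered. Arrays have nonnegative integer entries and $f_0=1$. To require that every color is used, add the conditions $f_{e_i}>0$.

### Previous results

For $n=1$, the Kruskal–Katona and Macaulay theorems characterize realizable arrays and give polynomial-time tests. Björner, Frankl and Stanley [1] proved that the fine $f$-vectors of $a$-colored multicomplexes are exactly the fine $h$-vectors of $a$-balanced Cohen–Macaulay complexes. Walker [10] settled type $(1,1)$, and Frohmader [6] settled type $(1,1,1)$.

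The most general characterizations I know are the following two.

- Chong [2] characterizes colored *complexes* of every type by arrays of labeled binary trees. This covers Cohen–Macaulay complexes only in type $(1,\dots,1)$.
- Favacchio [5] characterizes bigraded Hilbert functions, that is, *multicomplexes* with $n=2$, by arrays of $0/1$ matrices with one entry per monomial.

Both certificates can be exponentially longer than the array written in binary. For the matrices this is clear. For the trees, consider the array of type $(2,2)$
$$f_{10}=f_{01}=m,\quad f_{11}=2m-1,\quad f_{20}=f_{02}=f_{21}=f_{12}=\tbinom m2,\quad f_{22}=0.$$
It has a realization whose $(1,1)$-edges form a double star. In every realization, the graph of $(1,1)$-edges has a vertex of degree greater than $m/2$ in each color. Chong's tree for this graph removes vertices of color 2 one at a time until the rest have equal neighborhoods. At most three remain, so the tree has at least $m/2-3$ leaves.

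### New results

If $s=\sum_j\binom{n_j}{j}$ is the $k$-th Macaulay expansion of $s$, put
$$\partial_k(s)=\sum_j\binom{n_j}{j-1}\ \text{ for complexes},\qquad \partial_k(s)=\sum_j\binom{n_j-1}{j-1}\ \text{ for multicomplexes}.$$
Set $\partial_k(0)=0$.

**Definition.** A *representation* of $f$ consists of

- integers $0=p^{i,k}_0<p^{i,k}_1<\dots<p^{i,k}_{m_{i,k}}$ for $i\in[n]$ and $0\le k\le a_i$, with $m_{i,0}=p^{i,0}_1=1$, and
- order ideals $J_b\subseteq[m_{1,b_1}]\times\dots\times[m_{n,b_n}]$ for $0\le b\le a$,

satisfying two conditions:

**(R1)** $\displaystyle f_b=\sum_{j\in J_b}\prod_{i=1}^n\big(p^{i,b_i}_{j_i}-p^{i,b_i}_{j_i-1}\big)$ for all $b$.

**(R2)** If $j\in J_b$ and $b_i\ge1$, then some $j'\in J_{b-e_i}$ agrees with $j$ outside coordinate $i$ and satisfies $\partial_{b_i}\big(p^{i,b_i}_{j_i}\big)\le p^{i,b_i-1}_{j'_i}$.

Let $L=\sum_b\log_2(f_b+1)$. This is at most the binary length of $f$.

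**Theorem 1.** *For every type $a$, and for both complexes and multicomplexes, $f$ is realizable if and only if it has a representation with*
$$m_{i,k}\le(4a_i-2)L\qquad\text{for all } i,k.$$

The content of the theorem is the bound. For a fixed type, the sums in (R1) have $O(L^n)$ terms, an exponential improvement on [2] and [5]. The next theorem shows that the existential quantifier cannot be removed efficiently unless P = NP.

**Theorem 2.** *The following hold for both complexes and multicomplexes, with arrays written in binary.*

1. *For fixed $n$, realizability is in NP, even when $a$ is part of the input.*
2. *Realizability is NP-complete for every fixed type with $n\ge5$. In particular, this holds for flag $f$-vectors of five-colored complexes.*
3. *Realizability is NP-complete for the fixed type $(6,6)$, and for every fixed type with two entries at least $6$.*

For the types in (2) and (3), there is thus no polynomial-time criterion of Kruskal–Katona kind unless P = NP. Unless NP = coNP, there is not even a characterization by an infinite list of conditions whose violations have polynomial-time checkable certificates.

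By [1], both theorems apply to fine $h$-vectors of balanced Cohen–Macaulay complexes of arbitrary type. By passing to initial ideals, they also apply to Hilbert functions, in degrees at most $a$, of standard $\mathbb N^n$-graded algebras. In particular, recognizing bigraded Hilbert functions up to bidegree $(6,6)$ is NP-complete.

The complexity viewpoint on $f$-vectors was advocated by Nevo [9]. The pigeonhole exchange in Section 3 follows an idea of Eisenbrand and Shmonin [3]. The new point there is to make such exchanges respect the nonlinear shadow conditions.

## 2. Compression

Index the variables of each color by $0,1,2,\dots$. A monomial of degree $k$ in one color is then a *word*: a decreasing sequence of $k$ nonnegative integers. It is strictly decreasing for complexes and weakly decreasing for multicomplexes. Order the words of length $k$ lexicographically, and give them *ranks* $1,2,\dots$.

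We use the following standard facts. The shadow of the first $s$ words of length $k$ consists of the first $\partial_k(s)$ words of length $k-1$. The number $\partial_k(s)$ is the rank of the word obtained from the $s$-th word by deleting its last entry.

For $k\ge1$, let $U_k(s)$ count the words of length $k+1$ whose prefix of length $k$ has rank at most $s$. Then
$$\partial_{k+1}(t)\le s\iff t\le U_k(s).$$
Explicitly, $U_k(s)=\sum\binom{n_j}{j+1}$ for complexes and $U_k(s)=\sum\binom{n_j+1}{j+1}$ for multicomplexes.

A *system* for $f$ is a family of order ideals $D_b\subseteq\mathbb Z_{>0}^n$ with $|D_b|=f_b$ such that, for all $t\in D_b$ and $i\in[n]$:

- if $b_i=0$, then $t_i=1$;
- if $b_i\ge1$, then replacing $t_i$ by $\partial_{b_i}(t_i)$ gives a point of $D_{b-e_i}$.

When monomials are identified with their tuples of ranks, systems are exactly the color-compressed (multi)complexes. The compression theorem ([1, Theorem 1] for multicomplexes, [2, Section 3] for complexes) therefore says that *$f$ is realizable if and only if it has a system.*

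Fix a color $i$. For a tuple $y$ of the other $n-1$ coordinates, define the *height* $h_b(y)$ as the number of points of $D_b$ over $y$. Let $T_{i,k}$ be the set of positive heights occurring for those $b$ with $b_i=k$. We call its elements *breakpoints*.

List $T_{i,k}$ as $p^{i,k}_1<p^{i,k}_2<\cdots$. Each $D_b$ is then a union of cells $\prod_i(p^{i,b_i}_{j_i-1},p^{i,b_i}_{j_i}]$. The indices of these cells form a representation with $m_{i,k}=|T_{i,k}|$. Conversely, the cells of any representation form a system. So Theorem 1 follows once we find a system with few breakpoints.

## 3. Proof of Theorem 1

### Safe maps

Call a family of nondecreasing maps $\varphi_k:\mathbb N\to\mathbb N$ *safe* if $\varphi_0$ is the identity, every $\varphi_k$ fixes $0$, and
$$t\le U_k(s)\ \Longrightarrow\ \varphi_{k+1}(t)\le U_k(\varphi_k(s))\qquad(k\ge1).$$
A composition of safe families is safe.

**Lemma 3.** *Replace every height $h_b(y)$ in color $i$ by $\varphi_{b_i}(h_b(y))$, where $\varphi$ is safe. The result is a system, possibly for a different array. No breakpoint is created in any color $j\ne i$.*

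*Proof.* The order ideal conditions and the shadow conditions for colors $j\neq i$ are inequalities between heights with the same $b_i$. Monotonicity preserves them.

For $b_i\ge1$, the shadow condition in color $i$ reads $h_{b+e_i}(y)\le U_{b_i}(h_b(y))$. For $b_i=0$, it says that $h_b(y)=0$ implies $h_{b+e_i}(y)=0$. Safety preserves both.

Finally, $s\notin T_{j,k}$ means that $h_b(y)=h_b(y+e_j)$ whenever $b_j=k$ and $y_j=s$. These equalities persist. ∎

Let $w$ be a word of length $r\ge1$ with positive last entry. Let $w^-$ be obtained by lowering that entry by one. For $k\ge r$, let $l_k,c_k,u_k$ count the words of length $k$ whose prefix of length $r$ is, respectively, $<w^-$, $<w$, and $\le w$.

The words beginning with $w^-$ have ranks in $(l_k,c_k]$, and those beginning with $w$ have ranks in $(c_k,u_k]$. Put $\delta_k=c_k-l_k$.

Raising the $r$-th entry by one maps the first block bijectively onto an initial segment of the second. This map commutes with taking prefixes of length at least $r$. Hence $c_k+\delta_k\le u_k$, and
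$$U_k(l_k)=l_{k+1},\qquad U_k(c_k)=c_{k+1},\qquad U_k(c_k+\delta_k)\ge c_{k+1}+\delta_{k+1}.\tag{1}$$

For $k\ge r$, define
$$\varphi^-_{w,k}(s)=l_k\ \text{ if } l_k<s\le c_k,\qquad \varphi^+_{w,k}(s)=c_k+\delta_k\ \text{ if } l_k<s\le c_k+\delta_k .$$
All other integers are fixed. For $k<r$, both maps are the identity.

**Lemma 4.** *The families $\varphi_w^-$ and $\varphi_w^+$ are safe.*

*Proof.* The maps are nondecreasing and fix $0$. Let $t\le U_k(s)$.

Since $\varphi^-$ never increases its argument, we need only consider the case where it moves $s$. Then $k\ge r$ and $s\le c_k$, so $t\le c_{k+1}$. Thus
$$\varphi^-_{w,k+1}(t)\le l_{k+1}=U_k(\varphi^-_{w,k}(s)).$$

Since $\varphi^+$ never decreases its argument, we need only consider the case where it moves $t$. If $k\ge r$, then $t>l_{k+1}$ forces $s>l_k$. So $\varphi^+_{w,k}(s)\ge c_k+\delta_k$, and (1) applies. If $k=r-1$, then $t$ is the rank of $w^-$ and its image $t+1$ is the rank of $w$. These words have the same prefix of length $k$, so $t+1\le U_k(s)$. ∎

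### Many independent moves

Take a system for $f$ and fix a color $i$. Suppose that $|T_{i,k}|>(4a_i-2)L$ for some $k$. Since $L\ge1$, we have $k\ge1$.

For any $k,s\ge1$, compare the words of length $k$ with ranks $s$ and $s+1$. The *root* of $(k,s)$ is the prefix $w$ of the second word that ends at their first difference. The first word begins with $w^-$. Otherwise, raising its entry at that position by one would give a word strictly between the two. Thus $(k,s)$ has root $w$ exactly when $k\ge|w|$, $\delta_k(w)>0$ and $s=c_k(w)$.

Let $\mathcal R$ be the set of roots of all pairs $(k,s)$ with $k\geq1$ and $s\in T_{i,k}$. For fixed $k$, the root determines $s$. Hence $|\mathcal R|>(4a_i-2)L$.

Say that $v\in\mathcal R$ *blocks* $w\in\mathcal R$ if $v$ is longer than $w$ and begins with $w$ or $w^-$. This relation is transitive, so every blocked root is blocked by an unblocked root. A root blocks at most $2(a_i-1)$ others. Therefore at least $|\mathcal R|/(2a_i-1)$ roots are unblocked. Among them, choose a set $\mathcal W$ with $|\mathcal W|>L$ whose last entries all have the same parity.

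The words $w,w^-$ for $w\in\mathcal W$ are distinct, by parity. None is a proper prefix of another, because the roots are unblocked. So for each $k$, the intervals $(l_k(w),u_k(w)]$ are pairwise disjoint.

The maps $\varphi^\pm_{w,k}$ move only points of the open interval $(l_k(w),u_k(w))$. They send these points into the corresponding closed interval, which meets none of the other open intervals. Moreover, any $s\in T_{i,k}$ in this open interval has root $w$, since any other root would block $w$.

For $\eta\in\{-1,0,1\}^{\mathcal W}$, compose the families $\varphi^+_w$ with $\eta_w=1$ and $\varphi^-_w$ with $\eta_w=-1$. By the preceding paragraph, this safe family acts on $s\in T_{i,k}$ by
$$s\longmapsto\begin{cases}s+\eta_w\delta_k(w)&\text{if }(k,s)\text{ has root }w\in\mathcal W,\\ s&\text{otherwise.}\end{cases}\tag{2}$$

### The exchange

For $w\in\mathcal W$, define a vector $z_w$ by
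$$z_w(b)=\delta_{b_i}(w)\cdot\#\{y:(b_i,h_b(y))\text{ has root }w\},$$
with $z_w(b)=0$ if $b_i<|w|$. The move (2) changes $|D_b|$ by $\sum_w\eta_wz_w(b)$.

Since $\delta_k\le c_k$, we have $\sum_wz_w(b)\le f_b$. So the subset sums of the vectors $z_w$ take at most $\prod_b(f_b+1)=2^L$ values. As $|\mathcal W|>L$, two subsets have the same sum. Their difference gives $\eta\ne0$ with $\sum_w\eta_wz_w=0$.

By Lemma 3, both $\eta$ and $-\eta$ produce systems for the same array $f$. By (2), their height functions are $h+d$ and $h-d$ for some $d\ne0$. One of them therefore has a strictly larger value of $\sum_{b,y}h_b(y)^2$.

This integer is at most $\sum_bf_b^2$. So after finitely many exchanges, $|T_{i,k}|\le(4a_i-2)L$ for all $k$. Treat the colors in turn. By Lemma 3, the bounds already achieved persist. This proves Theorem 1. ∎

**Proof of Theorem 2(1).** The representation just constructed uses integers at most $\max_b f_b$. Its grids have at most $\prod_i(4a_iL)$ points, which is polynomial in the input length for fixed $n$. Macaulay expansions are computable in polynomial time by binary search. So (R1) and (R2) can be checked in polynomial time. ∎

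## 4. Tools for the hardness proofs

An array can be extended to a larger type by zeros, with one isolated vertex of each new color if desired. So it remains to prove NP-hardness for the types $(1,1,1,1,1)$ and $(6,6)$.

Manders and Adleman [8] proved that the following problem is NP-complete:

> Given $A,B,C\in\mathbb N$, is there an integer $s$ with $0\le s\le C$ and $s^2\equiv A\pmod B$?

We may assume $B\ge2$, $A<B$ and $C\le B$.

Put $q=B^{6\kappa}$, where $\kappa$ is a sufficiently large absolute integer constant. We write $\tilde O(g)$ for a quantity of absolute value at most $B^{c}g$, with $c$ absolute and independent of $\kappa$. We write $o(1)$ for a quantity tending to $0$ as $\kappa\to\infty$, uniformly in the instance. Thus $\tilde O(q^{-\theta})=o(1)$ for fixed $\theta>0$.

### Lattice points near a hyperbola

Set
$$Q=q(q+1),\quad X=qQB,\quad Y=(q+1)QB,$$
$$N=XY-QA,\quad H=qC+2B,\quad R=4qB^2.$$
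Up to factors $\tilde O(1)$, the numbers $X,Y$ have size $q^3$ and $N$ has size $q^6$.

**Lemma 5.**

(a) *If the instance is solvable, there are integers $x,y$ with $|x-X|\le H$, $|y-Y|\le H$ and $|xy-N|\le R$.*

(b) *If integers $x,y$ satisfy $|x-X|\le H+\tilde O(1)$ and $|xy-N|\le q^2/2$, the instance is solvable.*

(c) *Suppose positive reals $x,y$ satisfy $xy=N(1+\tilde O(q^{-3}))$, $x\le X+H+\tilde O(1)$ and $y\le Y+H+\tilde O(1)$. Then $|x-X|$ and $|y-Y|$ are at most $H+\tilde O(1)$.*

*Proof.* Write $x=X+u$ and $y=Y-v$, where $u=qs+w$ and $v=(q+1)s+w$. This is a bijection between integer pairs $(x,y)$ and $(s,w)$. Expanding gives $xy-XY=QBw-uv$, and hence
$$xy-N=Q(A+Bw-s^2)-(2q+1)sw-w^2.\tag{3}$$

(a) Take a solution $s$ and put $w=(s^2-A)/B\in[0,B]$. The bounds follow from the definitions and (3).

(b) We have $u=\tilde O(q)$ and $Yu-xv=xy-XY=\tilde O(q^2)$, so $v=\tilde O(q)$. Then $QBw=xy-XY+uv=\tilde O(q^2)$, so $w=\tilde O(1)$. Thus $|s|=|u-w|/q\le C+o(1)$, which gives $|s|\le C$. By (3),
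$$Q\,|A+Bw-s^2|\le q^2/2+\tilde O(q)<Q.$$
So $|s|$ is a solution.

(c) Divide $xy$ by the two upper bounds. Then use $XY/(Y+H)\ge X-H$ and $XY/(X+H)\ge Y-H-H/q$. ∎

### Padding

We will encode the pair $(x,y)$ as the side lengths of a box. The complete face numbers of a box reveal its side lengths, so we hide them by padding.

**Lemma 6.** *Let integers $g_b\ge0$ be given for $0<b\le a$. For $0<b<a$, let $\Pi_b$ be a (multi)complex with all multidegrees at most $b$. Define $f_0=1$ and*
$$f_b=g_b+\sum_{b<b'<a}f_b(\Pi_{b'}).$$
*Suppose some $\Gamma$ of type $a$ satisfies $f_a(\Gamma)\ge g_a$, and $0\le g_b-f_b(\Gamma)\le f_b(\Pi_b)$ for $0<b<a$. Then $f$ is realizable.*

*Proof.* Take the union of $\Gamma$ and the $\Pi_b$ on disjoint sets of variables. Keep exactly $g_a$ monomials of multidegree $a$ in $\Gamma$. Keep exactly $g_b-f_b(\Gamma)$ monomials of multidegree $b$ in $\Pi_b$. Only maximal monomials are deleted. ∎

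Unless stated otherwise, $\Pi_b$ consists of $g_b$ disjoint simplices of multidegree $b$. For this default choice, the hypothesis at $b$ is simply $f_b(\Gamma)\le g_b$. In both reductions below, $f$ is computable in polynomial time.

## 5. Five colors: proof of Theorem 2(2)

We use the following theorem of Ellis, Friedgut, Kindler and Yehudayoff [4, Theorem 1].

> Let $\mathcal G$ be a family of subsets of $[d]$ covering each element exactly $m>0$ times. Suppose that for all $i\neq j$, some member contains $i$ but not $j$. If a finite set $\Omega\subset\mathbb Z^d$ satisfies $|\Omega|\ge(1-\epsilon)\prod_{S\in\mathcal G}|\pi_S\Omega|^{1/m}$, then $\Omega$ differs from some Cartesian product in $O_{d,\mathcal G}(\epsilon|\Omega|)$ points.

Here $\pi_S$ denotes coordinate projection.

**The array.** Index multidegrees by subsets of $[5]$. Put $Z=(N+R)(Y+H)$ and $\mathcal E=\{125,235,345,145\}$. Define
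$$g_{12345}=(N-R)^2Z,\qquad g_{1234}=(N+R)^2,\qquad g_S=(N+R)Z\quad(S\in\mathcal E),$$
$$g_{1235}=g_{1345}=(N+R)(X+H)Z,\qquad g_{1245}=g_{2345}=(N+R)(Y+H)Z.$$
Every other nonempty $S$ has at most three elements. For these, put $g_S=Z^3$.

For $S=1235$ and $S=1345$, let $\Pi_S$ be the complete multipartite complex with $Z$ vertices of each of the colors $1,3$ and one vertex of each other color in $S$. For $S=1245$ and $S=2345$, do the same with the colors $2,4$. Each of these four complexes has $Z^2\ge g_S$ facets.

The array of Lemma 6 then satisfies
$$f_S=g_S\quad(|S|\ge4),\qquad f_S=(N+R+2)Z\quad(S\in\mathcal E).$$

**Solvable implies realizable.** Take $x,y$ from Lemma 5(a). The complete five-partite complex with parts of sizes $x,y,x,y,Z$ satisfies the hypotheses of Lemma 6.

**Realizable implies solvable.** Let $\Omega\subset\mathbb Z^5$ be the set of five-vertex faces of a realization. Then $|\pi_S\Omega|\le f_S$ for all $S$. Append a constant sixth coordinate, and take
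$$\mathcal G=\{1256,\ 2356,\ 345,\ 145,\ 1234,\ 12346,\ 6\}.$$
This family covers each coordinate four times and has the separation property.

Write $\approx,\lesssim,\gtrsim$ for relations that hold up to a factor $1+\tilde O(q^{-5})$. We have
$$\prod_{S\in\mathcal G}|\pi_S\Omega|^{1/4}\lesssim N^2Z\approx|\Omega|.$$
So $\Omega$ differs from a Cartesian product in $\tilde O(q^{-5})|\Omega|$ points. Drop the constant coordinate, and let $x_1,\dots,x_5$ be the sizes of the factors. Then
$$\prod_{i=1}^5x_i\approx N^2Z,\qquad \prod_{i\in S}x_i\lesssim f_S,\qquad\text{and hence}\qquad\prod_{i\notin S}x_i\gtrsim N^2Z/f_S.$$

The choices $S=345$ and $S=125$ give $x_1x_2\gtrsim N$ and $x_3x_4\gtrsim N$. The choice $S=1234$ gives $x_1x_2x_3x_4\lesssim N^2$. So $x_1x_2\approx N$, that is, $x_1x_2=N+\tilde O(q)$.

The choice $S=1345$ gives $x_2\gtrsim N/(X+H)$, so $x_1\lesssim X+H$. Likewise, $S=2345$ gives $x_2\lesssim Y+H$. By Lemma 5(c) and (b), the instance is solvable. ∎

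## 6. Two colors: proof of Theorem 2(3)

Here $f_{ij}$ means $f_{(i,j)}$. Write $U=U_5$ and $\partial=\partial_6$. Put $\sigma=-3$ for complexes and $\sigma=3$ for multicomplexes, and let
$$P(x)=\binom{x+2}{5}=\frac{x(x^2-1)(x^2-4)}{120}.$$
Take $x+2$ variables for complexes, or $x-2$ variables for multicomplexes. There are then $P(x)$ admissible monomials of degree 5, and $P(x)(x+\sigma)/6$ of degree 6.

For real $s\ge1$, let $\xi(s)\ge3$ solve $P(\xi)=s$. Put
$$\nu(s)=\frac{\xi(s)+\sigma}6,\qquad V(s)=s\,\nu(s),\qquad V(0)=0,\qquad c=\frac{120^{1/5}}6.$$
Write $\Delta V(s)=V(s)-V(s-1)$ for positive integers $s$. Both $\nu$ and $V$ are nonnegative and nondecreasing, and
$$\nu(s)=cs^{1/5}+O(1),\qquad V'(s),\ \Delta V(s)=\tfrac65cs^{1/5}+O(1).\tag{4}$$

**Lemma 7.** *We have $U\le V$. For every sufficiently large integer $s$, there is an integer $m\geq 3$ with*
$$|s-P(m)|=O\big((V(s)-U(s))\,s^{-1/5}\big).$$

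*Proof.* Passing from complexes to multicomplexes adds $s$ to both $U(s)$ and $V(s)$. So we may consider complexes. Lovász's form of the Kruskal–Katona theorem [7] says that if $s=\binom zk$ with real $z\ge k$, then $U_k(s)\le s(z-k)/(k+1)$. This gives $U\le V$.

Write $s=P(m)+r$ with $0\le r<d:=\binom{m+2}4=P(m+1)-P(m)$. We may assume $r>0$. Put $\rho=\min(r,d-r)$, and write $r=\binom z4$ with $4\le z<m+2$. Then
$$\frac rd=\prod_{j=0}^3\Big(1-\frac{m+2-z}{m+2-j}\Big)\ge1-\frac{4(m+2-z)}{m-1}.$$
Since $r(1-r/d)\ge\rho/2$, we obtain
$$U(s)-V(P(m))=U_4(r)\le\frac{r(z-4)}5\le\frac{r(m-2)}5-\frac{\rho(m-1)}{40}.$$

On $[P(m),P(m+1)]$, the chord of $V$ has slope $(m-2)/5$, and $V'$ differs from this slope by $O(1)$. So $V(s)-V(P(m))=r(m-2)/5+O(\rho)$. Hence $V(s)-U(s)\ge\rho\,(m/40-O(1))$, and one of $m,m+1$ has the required property. ∎

### The array

Put $\epsilon=q^{-25/6}$, $F_0=N^5/120^2$ and $K=N+\sigma(X+Y)$. Define
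$$g_{55}=\lceil(1+\epsilon)F_0\rceil,\qquad g_{66}=\lfloor(1-\epsilon)F_0K/36\rfloor,$$
$$g_{65}=\lceil(1+\epsilon)F_0(X+H+\sigma)/6\rceil,\qquad g_{56}=\lceil(1+\epsilon)F_0(Y+H+\sigma)/6\rceil.$$
For all other $b\ne0$, put $g_b=(2Y)^{12}$.

Let $\ell$ be the least number of variables supporting at least $F_0H$ admissible monomials of degree 6. Then $\ell=\tilde O(q^{31/6})$. Let $\Pi_{65}$ consist of all admissible monomials of degree at most 6 in $\ell$ variables of color 1, multiplied by the divisors of one squarefree monomial of degree 5 in color 2. Define $\Pi_{56}$ symmetrically.

Each of these contributes at most $\ell^5=\tilde O(q^{155/6})=\tilde O(\epsilon)F_0$ to $f_{55}$. No other padding affects the entries with $b\ge(5,5)$. Writing $F=f_{55}$, and using $c^2F_0^{1/5}=N/36$, we get
$$F=F_0(1+\tilde O(\epsilon)),\qquad f_{66}=c^2F^{6/5}\Big(1+\frac\sigma X+\frac\sigma Y+\tilde O(\epsilon)\Big),\tag{5}$$
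$$f_{65}=\frac{F(X+H)}6(1+\tilde O(q^{-3})),\qquad f_{56}=\frac{F(Y+H)}6(1+\tilde O(q^{-3})).\tag{6}$$

### Solvable implies realizable

Take $x,y$ from Lemma 5(a). Let $\Gamma$ consist of all admissible monomials of bidegree at most $(6,6)$ in $x+2$ and $y+2$ variables (for multicomplexes, $x-2$ and $y-2$). We have
$$P(x)P(y)=F_0(1+\tilde O(q^{-5})),\qquad (x+\sigma)(y+\sigma)=K(1+\tilde O(q^{-5})).$$
Since $\tilde O(q^{-5})=o(\epsilon)$, it follows that $f_{66}(\Gamma)\ge g_{66}$ and that $f_b(\Gamma)\le g_b$ for all other $b\neq0$. The deficits at $(6,5)$ and $(5,6)$ are at most $F_0H/3+o(F_0)\le F_0H$. So Lemma 6 applies.

### Realizable implies solvable

Take a system for $f$, and put $\Omega=D_{66}$ and $D=D_{55}$. These are Ferrers diagrams, and $|D|=F$. *Row $t$* consists of the cells with second coordinate $t$.

For a Ferrers diagram $E$ and nondecreasing functions $\phi,\psi$ vanishing at $0$, define
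$$\langle\phi,\psi\rangle_E=\sum_{(s,t)\in E}\Delta\phi(s)\,\Delta\psi(t)=\operatorname{area}\bigcup_{(s,t)\in E}[0,\phi(s)]\times[0,\psi(t)].$$
This expression is additive and monotone in each function.

Let $D'\subseteq D$ be the order ideal generated by the points $(\partial S,\partial T)$ with $(S,T)\in\Omega$. Then $\langle\phi\circ\partial,\psi\circ\partial\rangle_\Omega=\langle\phi,\psi\rangle_{D'}$. The shadow conditions and the inequality $S\le U(\partial S)$ give
$$\langle\mathrm{id},\partial\rangle_\Omega\le f_{65},\qquad\langle\partial,\mathrm{id}\rangle_\Omega\le f_{56},\qquad f_{66}\le\langle U,V\rangle_D\le\langle V,V\rangle_D.\tag{7}$$

**Step 1: $D$ is almost a rectangle.** Let $G(s)=cs^{6/5}$. We have $S\le G(\partial S)+O(\partial S)$ by Lemma 7 and (4). Also $G(\partial S)=O(S)$, since $\partial S=O(S^{5/6})$. Applying these bounds in each coordinate gives
$$f_{66}\le\langle G,G\rangle_{D'}+O(f_{65}+f_{56}).$$
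By (5) and (6), $\langle G,G\rangle_{D'}\ge(1-o(1))c^2F^{6/5}$.

Choose $(s_1,t_1)\in D'$ maximizing $\rho=s_1t_1$. For real $t>0$, let $\lambda(t)$ be the length of row $\lceil t\rceil$ of $D'$, and put $z(t)=\int_0^t\lambda$. Then $t\lambda(t)\le\min(z(t),\rho)$, so
$$c^{-2}\langle G,G\rangle_{D'}=\int_0^\infty\tfrac65(t\lambda(t))^{1/5}\lambda(t)\,dt\le\int_0^F\tfrac65\min(z,\rho)^{1/5}\,dz.$$
After division by $F^{6/5}$, the right side is a continuous function of $\rho/F\in[0,1]$. It is less than $1$ unless $\rho=F$. Hence $s_1t_1=(1-o(1))F$.

By maximality, $(s_1,t_1)=(\partial S,\partial T)$ for some $(S,T)\in\Omega$. Thus $s_1^{6/5}t_1=O(St_1)=O(f_{65})$, which gives $s_1=\tilde O(q^{15})$. The same holds for $t_1$. Since $s_1t_1\sim F$, both have size $q^{15}$ up to factors $\tilde O(1)$.

**Step 2: deviations from a rectangle have linear cost.** Let $s_0$ be the length of row $\lceil0.9t_1\rceil$ of $D$. Let $t_0$ be the height of column $\lceil0.9s_1\rceil$ of $D$. Only $o(F)$ cells of $D$ lie outside $[s_1]\times[t_1]$, so $s_0\sim s_1$ and $t_0\sim t_1$.

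Let $\alpha$ count the cells of $D$ outside $[s_0]\times[t_0]$, and let $\gamma$ count the cells of this rectangle missing from $D$. Then
$$s_0t_0=F-\alpha+\gamma,\qquad\alpha+\gamma=o(F).$$
Give the cell $(s,t)$ the weight $\Delta V(s)\Delta V(t)$, and put $\mu=\frac65c^2F^{1/5}$.

A missing cell has $s>0.9s_1$ and $t>0.9t_1$. By (4), its weight is at least
$$\big(\tfrac65\cdot0.81^{1/5}-o(1)\big)\mu\ge1.01\mu.$$

A nonempty row $t>t_0$ has length $s<0.9s_1$. Thus $st\le st_0+\alpha\le(0.9+o(1))F$. Also $s=o(F)$ and $t\le t_0+\alpha=o(F)$. By (4), the average weight in this row is
$$\nu(s)\Delta V(t)\le(0.9^{1/5}+o(1))\mu\le0.99\mu.$$
The same bound holds for the columns $s>s_0$. These rows and columns partition the $\alpha$ outside cells. Therefore
$$\langle V,V\rangle_D\le V(s_0)V(t_0)+\mu(\alpha-\gamma)-0.01\mu(\alpha+\gamma).$$

Put $x=\xi(s_0)$ and $y=\xi(t_0)$. Both have size $q^3$ up to factors $\tilde O(1)$. From the formula for $P$,
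$$xy=(120^2s_0t_0)^{1/5}(1+\tilde O(q^{-6})),\tag{8}$$
and hence
$$V(s_0)V(t_0)=c^2(s_0t_0)^{6/5}\Big(1+\frac\sigma x+\frac\sigma y+\tilde O(q^{-6})\Big).$$
Moreover, $c^2(s_0t_0)^{6/5}=c^2F^{6/5}-\mu(\alpha-\gamma)+o(1)\mu(\alpha+\gamma)$. Combining these estimates gives
$$\langle V,V\rangle_D\le c^2F^{6/5}\Big(1+\frac\sigma x+\frac\sigma y+\tilde O(q^{-6})\Big)-\frac{\mu(\alpha+\gamma)}{200}.\tag{9}$$

**Step 3: locating the rectangle.** Comparing (5), (7) and (9) gives $\alpha+\gamma=\tilde O(q^{-3})F$. By (8), $xy=N(1+\tilde O(q^{-3}))$.

For all $t\in\mathbb N$ we have $V(t)\le\nu(t_0)t+(V(t)-V(t_0))_+$. Together with $T\le V(\partial T)$ and (7), this gives
$$f_{66}\le\nu(t_0)f_{65}+\big\langle V,(V-V(t_0))_+\big\rangle_D\le\nu(t_0)f_{65}+\mu\alpha.$$
The last inequality holds because the bracket is the total weight of the rows $t>t_0$.

By (5) and (6), it follows that $y\ge(1-\tilde O(q^{-3}))N/(X+H)$. Hence $x\le X+H+\tilde O(1)$. Symmetrically, $y\le Y+H+\tilde O(1)$. Lemma 5(c) yields
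$$|x-X|,\ |y-Y|\le H+\tilde O(1).\tag{10}$$

So $1/x+1/y=1/X+1/Y+\tilde O(q^{-5})$. Comparing (5), (7) and (9) again now gives
$$\alpha+\gamma=\tilde O(\epsilon)F,\qquad \langle V,V\rangle_D-\langle U,V\rangle_D=\tilde O(\epsilon)F^{6/5}.\tag{11}$$
By (8), $xy=N(1+\tilde O(\epsilon))$.

**Step 4: rounding to integers.** Let $\lambda_t$ be the length of row $t$ of $D$. The second estimate in (11) reads
$$\sum_t\big(V(\lambda_t)-U(\lambda_t)\big)\Delta V(t)=\tilde O(\epsilon)F^{6/5},$$
and every term is nonnegative.

Consider the rows with $0.4t_1\le t\le0.9t_1$. They satisfy
$$s_0\le\lambda_t\le s_0+\frac{\alpha}{0.4t_1}=s_0(1+\tilde O(\epsilon)).$$
Their values $\Delta V(t)$ sum to at least a positive constant times $t_1^{6/5}$. So one of these rows has $V(\lambda_t)-U(\lambda_t)=\tilde O(\epsilon)s_0^{6/5}$.

Lemma 7 gives an integer $m$ with $P(m)=s_0(1+\tilde O(\epsilon))$. Hence $m=x(1+\tilde O(\epsilon))$. Symmetrically, there is an integer $m'=y(1+\tilde O(\epsilon))$. Using (10), we conclude that
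$$|m-X|\le H+\tilde O(1),\qquad|mm'-N|=\tilde O(\epsilon q^6)=\tilde O(q^{11/6})\le q^2/2.$$
By Lemma 5(b), the instance is solvable. This completes the proof of Theorem 2. ∎

## 7. Remaining questions

I do not know whether the numbers $m_{i,k}$ in Theorem 1 can be bounded in terms of $a$ alone. Theorem 2 does not settle the complexity of several small types, including $(1,1,1)$, $(1,1,1,1)$ and $(2,2)$.
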